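# Repeated Review

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cetemen, Kim, Li, and Taylor (2026) show that, under a payment cap, a single interim review optimally sorts performance into at most four ordered regions. I extend their theorem to any number of reviews. With periodic reviews the optimal contract is unique, and every review still has at most four regions. Before the last review, the two middle regions are continuously graded. On an arbitrary calendar with final stops, a rating rule has at most $2K+1$ jumps, where $K$ counts the records among the remaining phase lengths. This bound is sharp. If work can be suspended and resumed, $n$ reviews can force $3^n$ jumps. I also solve the one-review problem with a flexible deadline, and show that under a loose cap no calendar of reviews does as well as no review.

## 1. Introduction

Employees who work toward a fixed prize, such as tenure or partnership, are usually reviewed more than once. Each review can end the relationship, award the prize, or change the terms on which it will be awarded later. How complicated must these decisions become as reviews are added?

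Cetemen, Kim, Li, and Taylor (2026), henceforth CKLT, solve the case of one review. Their main result (Proposition 2) is an *incentive ladder* with at most four rungs. As the score rises, the agent receives a bad stop with no pay, continuation under a difficult standard, continuation under an easy standard, or a good stop with maximal pay. They leave two problems open: several reviews, and a deadline chosen at the review. For the first, they suggest that some faces of the continuation set will be inherited from later reviews, and that ratings may mix jumps, plateaus, and graded bands. This paper takes up both problems.

The first result covers every calendar, provided a stop ends the relationship. Call a remaining phase a *record* if it is strictly longer than all the remaining phases that precede it. If $K$ records remain, the agent's continuation rent is a nondecreasing function of his score with at most $2K+1$ jumps. The bound is attained for every $K$. With one review, this is the theorem of CKLT.

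The second result concerns periodic reviews and does not require stops to be final. The optimal contract is unique, and each review has at most four regions, however many reviews there are. The middle regions are flat only at the last review. At all earlier reviews they are strictly graded.

One inequality drives both results. A jump passes from one review to the preceding one only if it is large enough, used alone as a prize, to motivate the phase between them. Each phase creates two new jumps, at the bad stop and the good stop. I show that both are too small to motivate another phase of the same length.

Three further results follow. Under a loose cap, no review is strictly better than every calendar, which extends Proposition 5 of CKLT from one review to any number. On irregular calendars, allowing suspension can produce exponentially many jumps. Finally, a flexible deadline preserves the four regions, and it is used exactly when the available time exceeds a threshold that depends only on the ratio of the cap to the effort cost.

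**Related Literature.** The model, the single-phase facts in Section 3.1, and the idea of inherited faces are due to CKLT. The recursion in promised utility follows Spear and Srivastava (1987), and the use of extreme continuation values follows Abreu, Pearce, and Stacchetti (1990). Lemma 1 is the likelihood-ratio argument of Holmström (1979), which Jewitt, Kadan, and Swinkels (2008) develop for bounded payments.

Ohlendorf and Schmitz (2012) study future rents as rewards for past effort under risk neutrality. Promised utility moving between two absorbing states appears in Clementi and Hopenhayn (2006) and Fong and Li (2017). Zhu (2013) and Grochulski and Zhang (2023) analyze temporary shirking or suspension in continuous time. The vanishing rent under a loose cap reflects the tail argument of Mirrlees (1999). My contribution is to determine which discontinuities survive the recursion, and how many there can be.

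**Organization.** Section 2 gives the model and Section 3 analyzes one step of the recursion. Section 4 contains the main results. Section 5 studies the value of review, Section 6 treats suspension and flexible deadlines, and Section 7 concludes. Proofs are in the Appendix.

## 2. Environment

A principal (she) and an agent (he) are risk neutral. A *calendar* is a list of dates $0=t_0<\dots<t_N=T$, with reviews at $t_1,\dots,t_{N-1}$. Phase $j$ has length $h_j=t_j-t_{j-1}$. Write $\Phi$ and $\phi$ for the standard normal distribution and density.

**Assumption 1 (Effort and information).** At $t_{j-1}$ the agent privately chooses $a_j\in\{0,1\}$ for the whole of phase $j$, at cost $ca_jh_j$, where $c\in(0,1)$. Given the past, phase output is $Y_j\sim N(a_jh_j,h_j)$. Both parties observe it at $t_j$.

**Assumption 2 (Bounded pay).** The payment $w(Y_1,\dots,Y_N)$ lies in $[0,M]$. With $m=M/c$ and
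$$\mu(h)=\frac{h}{2\Phi(\sqrt h/2)-1},$$
we have $m>\mu(h_j)$ for every $j$.

The last condition says that work is strictly implementable in each phase taken alone. It is weaker than the maintained assumption of CKLT, which implies $m>\mu(T)$.

A *contract* is a payment function together with a best response of the agent. It has *final stops* if $a_j=0$ implies $a_{j+1}=0$. Otherwise it uses *suspension*. Finality restricts the plan the principal asks for; the agent's deviations are always unrestricted. The principal commits to a contract and maximizes expected output minus pay. As in CKLT, *optimal* means optimal among contracts that induce first-phase work. With final stops, the only alternative is not to employ the agent.

Let $r_j$ be the agent's expected continuation payoff at $t_j$, and $g_j$ his expected payment, both divided by $c$. I call $r_j\in[0,m]$ his *rent*. Expected remaining working time is $g_j-r_j$, so the principal's payoff is
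$$(1-c)(g_0-p_0r_0),\qquad p_0=\frac1{1-c}>1. \tag{1}$$
Fix a history through $t_{j-1}$. The *rating rule* at review $j$ is the map from the score $Y_j$ to $r_j$. Statements about histories, scores, and uniqueness hold up to null sets.

## 3. Contracting over a single phase

### 3.1 Threshold schedules

Fix a phase of length $h$. Let $E_1,P_1$ refer to work and $E_0,P_0$ to shirking. The likelihood ratio is $\ell(y)=dP_0/dP_1=e^{h/2-y}$. A rent schedule $R(y)$ is *obedient* if
$$E_1R-E_0R=E_1[(1-\ell)R]\ge h. \tag{2}$$
It then delivers the initial rent $E_1R-h$.

I use the following facts from CKLT (Lemmas 1–3 and their proofs). The function $\mu$ is strictly increasing, and an obedient schedule with values in $[0,L]$ exists if and only if $L\ge\mu(h)$. In that case let $z$ be the smaller root of $L[\Phi(z)-\Phi(z-\sqrt h)]=h$, and put
$$\rho(h,L)=L\,\Phi(z-\sqrt h).$$
The initial rents of such schedules fill the interval $[\rho,\,L-h-\rho]$. Each endpoint is delivered by a unique schedule, which pays $L$ above a threshold and $0$ below it and makes (2) bind. These are the *difficult* and *easy* standards.

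Since $\rho$ is nonincreasing in $L$ and the interval is a point at $L=\mu(h)$,
$$h+2\rho(h,L)\le\mu(h). \tag{3}$$
Note also that $\mu(h)\to0$ as $h\to0$. I abbreviate $\rho(h,m)$ to $\rho(h)$.

### 3.2 A phase followed by further contracting

A *frontier* is a continuous concave function $G$ on $[0,m]$ with $G(0)=0$, $G(m)=m$, and finite, positive slopes at both ends. It will bound the expected payment, and hence the expected work, that can accompany each rent.

A *face* of $G$ is a maximal nondegenerate interval on which $G$ is affine. A rent is *extreme* if it is not interior to a face. The set
$$S(p)=\operatorname*{argmax}_{x\in[0,m]}\{G(x)-px\}$$
is either a point or the face with slope $p$.

Suppose $G$ describes what is available at the end of a phase with $\mu(h)<m$. Consider the problem
$$\max\ E_1[G(R)-pR]\quad\text{over obedient }R:\mathbb R\to[0,m]. \tag{$\mathrm P_p$}$$

**Lemma 1.**

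(a) *If $S(p)$ has length at least $\mu(h)$, the solutions of $(\mathrm P_p)$ are exactly the obedient schedules with values in $S(p)$.*

(b) *Otherwise the solution is unique, (2) binds, and for some $\lambda>0$,*
$$R(y)=\max S(q(y)),\qquad q(y)=p+\lambda(\ell(y)-1). \tag{4}$$

The *index* $q(y)$ falls continuously from $+\infty$ to $p-\lambda$. Thus (4) is nondecreasing and takes extreme values. It jumps exactly when the index passes the slope of a face, and the jump spans that face.

### 3.3 How faces are created and inherited

For $r\in[\rho(h),m-h-\rho(h)]$, define
$$W(r)=\max\{E_1G(R):\ R\text{ obedient},\ 0\le R\le m,\ E_1R=r+h\}.$$
Let $\mathcal T_hG$ be the least concave function on $[0,m]$ that lies above $W$ and above the two stops $(0,0)$ and $(m,m)$.

**Lemma 2.** *The function $\mathcal T_hG$ is a frontier. Its faces are exactly the following:*

(i) *two* stopping faces, *$[0,b]$ with slope $\overline p>1$ and $[d,m]$ with slope $\underline p<1$;*

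(ii) *for each face $[u,v]$ of $G$ with $v-u>\mu(h)$, an* inherited face *$[u+\rho,\ v-h-\rho]$ with the same slope, where $\rho=\rho(h,v-u)$.*

*At every extreme rent $r\in(0,m)$ of $\mathcal T_hG$, we have $\mathcal T_hG(r)=W(r)>r$, and a unique schedule attains $W(r)$. This schedule either has the form (4) or is a threshold schedule whose two values are the ends of a face of $G$.*

The next lemma is the central estimate. It holds whatever follows the phase.

**Lemma 3.** *For every frontier $G$, both stopping faces of $\mathcal T_hG$ are strictly shorter than $\mu(h)$.*

## 4. The exogenous review calendar

### 4.1 The optimal ladder

Let $K_j$ be the number of records after review $j$:
$$K_j=\#\{\,i>j:\ h_i>h_k\text{ for all }k\text{ with }j<k<i\,\}.$$
Phase $j+1$ is always a record, so $1\le K_j\le N-j$.

**Proposition 1.** *Suppose stops are final.*

(i) *On every calendar there is an optimal contract whose rating rules are nondecreasing and have at most $2K_j+1$ jumps at review $j$. At the last review they take values only in*
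$$\{0,\ \rho(h_N),\ m-h_N-\rho(h_N),\ m\}.$$

(ii) *For all integers $1\le K\le n$, there are $c$, $M$, and a calendar with $n$ reviews and $K_1=K$ such that every optimal contract has exactly $2K+1$ jumps at the first review.*

For $N=2$, finality is automatic given first-phase work, and part (i) is Proposition 2 of CKLT.

### 4.2 Deriving the ladder

Define
$$G_N(r)=r,\qquad G_{j-1}=\mathcal T_{h_j}G_j. \tag{5}$$
Appendix B shows that every contract with final stops satisfies $g_j\le G_j(r_j)$. It also constructs an optimal contract that stays at extreme points of these frontiers, and whose jumps at review $j$ span faces of $G_j$. It remains to count those faces.

By Lemma 2, each face of $G_j$ descends either from the single face of $G_N$ or from a stopping face created by some phase $i>j$. By Lemma 3, the latter starts with length below $\mu(h_i)$, and it shrinks each time it is inherited. To pass through phase $k$, it must be longer than $\mu(h_k)$. So it reaches review $j$ only if $h_k<h_i$ for all $j<k<i$, that is, only if phase $i$ is a record. Hence $G_j$ has at most $2K_j+1$ faces.

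### 4.3 The form of the ladder

**Proposition 2.** *Suppose $h_1\ge h_2\ge\dots\ge h_N$.*

(i) *The optimal contract with final stops is unique. For each review $j$ there are constants $0<b_j\le u_j\le v_j\le d_j<m$ such that, whenever the agent works in phase $j$,*
$$r_j\in\begin{cases}\{0\},&Y_j<y_0,\\ [b_j,u_j],&y_0\le Y_j<y_1,\\ [v_j,d_j],&y_1\le Y_j<y_2,\\ \{m\},&Y_j\ge y_2.\end{cases}$$
*The cutoffs $y_0<y_1\le y_2$ depend on the history. The first is finite, and the others may be $+\infty$. The agent continues to work exactly in the two middle regions.*

(ii) *At the last review, the rent is constant on each middle region. At every earlier review, it is continuous and strictly increasing on each middle region.*

(iii) *If all phases have the same length, this contract remains uniquely optimal when suspension is allowed.*

The middle regions keep their economic meaning. In the lower one, a better score raises both the rent and the expected remaining work. In the upper one, it raises the rent and reduces that work.

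Lemma 2 also gives the size $L_j=v_j-u_j$ of the jump between them. Start from $L_N=m$. If $L_j>\mu(h_j)$, then $L_{j-1}=L_j-h_j-2\rho(h_j,L_j)$. Otherwise $L_{j-1}=0$.

## 5. The value of review

With no review, the principal earns $V^{\mathrm{NR}}=(1-c)T-c\rho(T)$. CKLT show that a single review is harmful when the cap is loose. Their result leaves open whether the principal could do better by adding reviews as the cap rises. She cannot.

**Proposition 3.** *Fix $T$ and $c$. There is a finite $\overline M(T,c)$ such that, for $M>\overline M(T,c)$, every contract on every calendar with $N\ge2$ yields strictly less than $V^{\mathrm{NR}}$. Suspension is allowed, and $\overline M$ does not depend on $N$.*

If the calendar has a long phase, that phase alone costs more than the no-review contract. If all phases are very short, a single score is too weak to support large rewards for rare outcomes, and the loss relative to the first best stays bounded away from zero.

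## 6. Extensions

### 6.1 Suspension on irregular calendars

One might hope that the linear bound of Proposition 1 holds without final stops on every calendar. It does not.

**Proposition 4.** *Allow suspension. For every $n\ge1$, there are $c$, $M$, and a calendar with $n$ reviews such that every optimal contract has at least $3^n$ jumps at the first review.*

When a very short phase is placed before a frontier, each face behaves like a small copy of the original problem. Suspension keeps its two ends available, and work in the short phase supplies a difficult and an easy standard between them. One face becomes three.

### 6.2 A flexible deadline

Return to one review, at a date $\tau$ with $\mu(\tau)<m$. The contract may now make the length $h\in[0,H]$ of the second phase depend on the score, where $\mu(H)<m$ and $h=0$ is a stop. Taking $H=T-\tau$ lets the principal bring the deadline forward. A larger $H$ also lets her postpone it. Let $\bar h$ solve $\mu(\bar h)=m$.

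**Proposition 5.** *The ratio $\rho(h)/h$ has a unique minimizer $h^*$ on $(0,\bar h)$, which depends only on $M/c$. There is an optimal menu with at most four ordered regions: bad stop, difficult standard, easy standard, and good stop. Moreover:*

(i) *If $H\le h^*$, every retained agent receives $h=H$, so flexibility has no value.*

(ii) *If $H>h^*$, every retained agent receives $h\in[h^*,H]$. This length is continuous and nondecreasing in the score under the difficult standard, and continuous and nonincreasing under the easy standard. It tends to $h^*$ as the score approaches either stop.*

Shortened probation thus appears next to both stops, as CKLT suggested it might. Its length never falls below $h^*$.

## 7. Conclusion

The four regions of the incentive ladder survive any number of periodic reviews, and they survive a flexible deadline. The flatness of the middle rungs does not. With final stops, extra jumps arise only when a later phase is longer than all those leading up to it, and each such phase adds at most two.

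Several questions remain open. For irregular calendars with suspension, I prove only a lower bound on the worst-case number of jumps. I do not determine the best calendar under a tight cap, and I do not treat effort that varies within a phase.

## References

Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58, 1041–1063.

Cetemen, D., Y. Kim, F. Li, and C. R. Taylor (2026). Midterm review. arXiv:2609.07871.

Clementi, G. L., and H. A. Hopenhayn (2006). A theory of financing constraints and firm dynamics. *Quarterly Journal of Economics* 121, 229–265.

Fong, Y., and J. Li (2017). Relational contracts, limited liability, and employment dynamics. *Journal of Economic Theory* 169, 270–293.

Grochulski, B., and Y. Zhang (2023). Termination as an incentive device. *Theoretical Economics* 18, 381–419.

Holmström, B. (1979). Moral hazard and observability. *Bell Journal of Economics* 10, 74–91.

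Jewitt, I., O. Kadan, and J. M. Swinkels (2008). Moral hazard with bounded payments. *Journal of Economic Theory* 143, 59–82.

Mirrlees, J. A. (1999). The theory of moral hazard and unobservable behaviour: Part I. *Review of Economic Studies* 66, 3–21.

Ohlendorf, S., and P. W. Schmitz (2012). Repeated moral hazard and contracts with memory: The case of risk-neutrality. *International Economic Review* 53, 433–452.

Spear, S. E., and S. Srivastava (1987). On repeated moral hazard with discounting. *Review of Economic Studies* 54, 599–617.

Zhu, J. Y. (2013). Optimal contracts with shirking. *Review of Economic Studies* 80, 812–839.

# Appendix

## A. Proofs for Section 3

The obedient schedules with values in $[0,m]$ form a convex, weakly compact subset of $L^2(P_1)$. On this set, $R\mapsto E_1G(R)$ is concave and weakly upper semicontinuous. Hence the maxima in $(\mathrm P_p)$ and in the definition of $W$ are attained. The function $W$ is concave and upper semicontinuous on a compact interval, so it is continuous. The maximizers of $W(r)-pr$ are the initial rents of the solutions of $(\mathrm P_p)$.

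**Proof of Lemma 1.** In case (a), some obedient schedule takes values in $S(p)$ and so maximizes the integrand pointwise. Every solution must then do the same.

In case (b), the schedule $m\mathbf 1_{\{\ell\le1\}}$ satisfies (2) strictly. So there is a multiplier $\lambda\ge0$ such that every solution satisfies complementary slackness and maximizes $E_1[G(R)-qR]$, with $q=p+\lambda(\ell-1)$. Thus $R\in S(q)$ almost surely.

If $\lambda=0$, then $R$ takes values in an interval shorter than $\mu(h)$, which contradicts obedience. Hence $\lambda>0$. Then $q$ has no atoms, while $S$ is single-valued outside a countable set. This gives (4) and uniqueness. ∎

**Proof of Lemma 2.** We have $x\le G(x)<m$ for $x<m$, and an obedient schedule is not constant. Therefore $r+h\le W(r)<m$. Set
$$\overline p=\max_r\frac{W(r)}r\in(1,\infty),\qquad \underline p=\min_r\frac{m-W(r)}{m-r}\in(0,1).$$
Let $b$ be the largest maximizer in the first problem and $d$ the smallest minimizer in the second. They maximize $W(r)-\overline pr$ and $W(r)-\underline pr$ respectively, so $b\le d$.

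Thus $\mathcal T_hG$ equals $\overline pr$ on $[0,b]$, equals $W$ on $[b,d]$, and equals $m-\underline p(m-r)$ on $[d,m]$. It is a frontier. Its other faces are the nondegenerate sets of maximizers of $W(r)-pr$ with $\underline p<p<\overline p$.

In case (b) of Lemma 1, that set is a point. In case (a), with $S(p)=[u,v]$, it is $[u+\rho,v-h-\rho]$, which is nondegenerate exactly when $v-u>\mu(h)$. In case (a) we also have $p>0$, so
$$\max_r\{W(r)-pr\}=\max_x\{G(x)-px\}+ph>\max\{0,(1-p)m\}. \tag{A.1}$$
This forces $\underline p<p<\overline p$. The list of faces follows.

Now let $r\in(0,m)$ be extreme. Then $r\in[b,d]$. For a supergradient $p$ of $\mathcal T_hG$ at $r$, the rent $r$ is an endpoint of the set of maximizers of $W(x)-px$. In case (b), Lemma 1 gives the unique schedule. In case (a), it is the difficult or the easy standard on $S(p)$. ∎

**Proof of Lemma 3.** Write $\mu=\mu(h)$.

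*The bad stop.* The schedule $\mu\mathbf 1_{\{\ell\le1\}}$ is obedient. With $\pi=P_1(\ell\le1)<1$, the definition of $\overline p$ gives $\pi G(\mu)\le\overline p(\pi\mu-h)$. So the concave function
$$f(x)=G(x)-\overline p(x-h)$$
is negative at $\mu$. It is positive at $0$, and Jensen's inequality gives $f(b+h)\ge W(b)-\overline pb=0$. Hence $f\ge0$ on $[0,b+h]$, and $b+h<\mu$.

*The good stop.* Put $p=\underline p$ and $L=m-d$. By (A.1), case (b) of Lemma 1 applies at $p$. Let $R$ and $\lambda$ be as in (4). Define the shortfall $D=m-R$ and the increasing convex function $F(x)=m-G(m-x)$. Then
$$E_1D=L-h,\qquad E_0D=L,\qquad E_1F(D)=pL.$$
Put
$$\kappa=1-\frac p\lambda,\qquad k(x)=\kappa+\frac{F'(x)}\lambda\ge\kappa.$$
By (4), for almost every pair $(x,y)$ we have $D(y)>x$ if and only if $\ell(y)>k(x)$. Write $\alpha(k)=P_0(\ell>k)$ and $\beta(k)=P_1(\ell>k)$. With $k=k(x)$ and integrals over $x\in[0,m]$, the three identities become
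$$\int\beta(k)=L-h,\qquad\int\alpha(k)=L,\qquad\int(k-\kappa)\beta(k)=(1-\kappa)L.$$
Together they give
$$\int[\alpha(k)-k\beta(k)]=\kappa h. \tag{A.2}$$
The integrand equals $E_1(\ell-k)^+>0$, so $\kappa>0$.

Let $\alpha_1=\alpha(1)$ and $\beta_1=\beta(1)$, so that $\alpha_1-\beta_1=h/\mu$. I claim that for every $k\ge\kappa$,
$$\kappa\,[\alpha_1\beta(k)-\beta_1\alpha(k)]<(1-\alpha_1)\,[\alpha(k)-k\beta(k)]. \tag{A.3}$$
For $k\ge1$ the left side is nonpositive, because $\alpha(k)/\beta(k)=E_1[\ell\mid\ell>k]$ increases in $k$.

For $\kappa\le k<1$, let $A=P_0(k<\ell\le1)$ and $B=P_1(k<\ell\le1)$. Then $kB<A\le B$ and $A\le1-\alpha_1$. The bracket on the left of (A.3) equals $\alpha_1B-\beta_1A\ge0$. So the left side is at most
$$k(\alpha_1B-\beta_1A)<A(\alpha_1-k\beta_1)\le(1-\alpha_1)(\alpha_1-k\beta_1).$$
Since $\alpha(k)-k\beta(k)=\alpha_1-k\beta_1+(A-kB)$, the claim follows.

Integrate (A.3), use (A.2), and divide by $\kappa$. This yields
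$$\alpha_1(L-h)-\beta_1L<(1-\alpha_1)h.$$
Equivalently, $L<h/(\alpha_1-\beta_1)=\mu$. ∎

**Tail estimates.** The mean value theorem gives $\phi(\xi)=\sqrt h/L$ for some $\xi\in(z-\sqrt h,z)$. Suppose $h$ stays bounded and $\sqrt h/L\to0$. Since $\Phi(x)\sim\phi(x)/|x|$ as $x\to-\infty$, the rent $\rho=\rho(h,L)$ satisfies
$$z\sim-\sqrt{2\log(L/\sqrt h)},\qquad\frac{\rho}{\rho+h}\sim e^{z\sqrt h-h/2},\qquad\text{and}\quad\rho\sim\frac{\sqrt h}{|z|}\ \text{ if }z\sqrt h\to0. \tag{A.4}$$
For $L=m$ and $x=z-\sqrt h$, implicit differentiation gives
$$\rho'(h)=\frac{\phi(x)}{\phi(z)-\phi(x)}\left[1-\frac{m\phi(z)}{2\sqrt h}\right]. \tag{A.5}$$
Here $\phi(z)>\phi(x)$, because $z<\sqrt h/2$.

## B. Proofs for Section 4

**Proof of Proposition 1(i).** All strategies induce equivalent laws on histories, so a best response is optimal after almost every history.

*Upper bound.* I show $g_j\le G_j(r_j)$ by backward induction, starting from $g_N=r_N$. After a stop, $g_{j-1}=r_{j-1}\le G_{j-1}(r_{j-1})$. If the agent works in phase $j$, the rating rule is obedient and $r_{j-1}=E_1r_j-h_j$. Hence
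$$g_{j-1}=E_1g_j\le E_1G_j(r_j)\le G_{j-1}(r_{j-1}).$$
By (1), a contract is therefore optimal if its first rule solves $(\mathrm P_{p_0})$ for $G_1$ and it has $g_1=G_1(r_1)$.

*Construction.* Take such a first rule, choosing a threshold schedule on the ends of the face in case (a). Its values are extreme for $G_1$. If $r_j\in\{0,m\}$, stop and hold the rent fixed. Otherwise ask for work and use the unique schedule of Lemma 2, whose values are extreme for $G_{j+1}$. At the end, pay $cr_N$.

By uniqueness and compactness, the schedule is weakly continuous in the extreme rent $r_j$. Its right-continuous monotone version is thus jointly measurable in the rent and the score.

The process $r_j-\sum_{i\le j}a_ih_i$ is a martingale under the recommended strategy and a supermartingale under any other. So the recommendation is a best response, and the promised rents are delivered. Backward induction gives $g_j=G_j(r_j)$ for $j\ge1$. The contract is optimal, and it follows that every optimal contract satisfies the two conditions above.

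Each rule is nondecreasing and jumps only across faces of $G_j$, which Section 4.2 counts. Finally, $G_{N-1}$ is piecewise linear, and its extreme rents are the four stated values. ∎

The next lemma supplies a first phase whose rating rule uses every face.

**Lemma B.1.** *Let $c=1/2$ and $h_1=1$. There are $m>\mu(1)$ and $\delta>0$ such that, for every frontier with $G(x)\le x+\delta$, the solution of $(\mathrm P_{p_0})$ is unique and jumps across every face of $G$.*

*Proof.* Here $p_0=2$. Let $e_0=E_1[(1-\ell)\mathbf 1_{\{\ell<3/4\}}]$, which is less than $1/\mu(1)$. Choose $m>\mu(1)$ and $\delta>0$ with $me_0+2\delta<1$.

For $q\ge3/2$ we have $S(q)\subseteq[0,2\delta]$. Since $2\delta<1<\mu(1)$, case (b) applies. If $\lambda\le2$, the index is at least $3/2$ on $\{\ell\ge3/4\}$. Then $E_1[(1-\ell)R]\le me_0+2\delta<1$, which contradicts (2). So $\lambda>2$, and the index passes through every positive number. ∎

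**Proof of Proposition 1(ii).** Take $c,h_1,m,\delta$ from Lemma B.1. Build the other $n$ phases backward, keeping their total length below $\delta$.

Give the last $n-K+1$ phases a common length $\varepsilon$ with $(n+1)\mu(\varepsilon)<m$. By (3), the face of slope one survives all of them. The resulting frontier therefore has exactly three faces.

Now prepend $K-1$ phases, one at a time. Choose each length $h$ below the next one, and so small that $\mu(h)$ is less than the length of every current face. By Lemma 2, each step adds two faces and loses none. Thus $K_1=K$, the frontier $G_1$ has $2K+1$ faces, and $G_1(x)\le x+\delta$. Apply Lemma B.1. ∎

**Proof of Proposition 2.** Here $K_j=1$. The faces of $G_j$ are $[0,b_j]$, $[d_j,m]$, and possibly one of slope one. Let $[u_j,v_j]$ be the set $S(1)$ for $G_j$. By Lemma 3, the stopping faces are shorter than $\mu(h_{j+1})\le\mu(h_j)$. So in phase $j$, case (b) applies at every $p\ne1$.

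*Part (i).* Since $p_0>1$, the first rule is unique and takes extreme values. An optimal contract has $g_1=G_1(r_1)$. At an extreme interior rent on the frontier, Lemma 2 forces work, a unique next rule, and a continuation on the next frontier. Rent $0$ forces zero pay, and rent $m$ forces pay $M$; neither allows further work. Uniqueness follows by induction.

Suppose the rule at review $j$ has the form (4), and let $p_j$ be the realized index. Almost surely $p_j\ne1$. If $r_j$ is interior, the next rule solves $(\mathrm P_{p_j})$ and so again has the form (4).

The four regions are delimited by the scores at which the index passes $\overline p$, $1$, and $\underline p$, where $\overline p$ and $\underline p$ are the stopping slopes of $G_j$. The index is unbounded above. It also falls below $\overline p$, because an obedient rule is not identically zero. Hence $y_0$ is finite and $y_0<y_1$.

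*Part (ii).* Proposition 1 covers the last review. Let $j\le N-2$. Continuity on the middle regions holds because $G_j$ has no other faces. Strict monotonicity follows if $G_j$ has no kink in $(0,m)$.

Suppose it has one. Then a single schedule $R$ solves $(\mathrm P_p)$ for $G=G_{j+1}$ and an interval of values $p\ne1$. Since $b_{j+1}<\mu(h_{j+1})$, obedience implies $\operatorname{ess\,sup}R>b_{j+1}$. Choose points of differentiability of $G$ with
$$0<x_1<b_{j+1}<x_2<\operatorname{ess\,sup}R.$$
By (4), $\{R>x_i\}=\{\ell<k_i\}$ almost surely, where
$$p+\lambda(k_i-1)=G'(x_i),\qquad i=1,2.$$
The numbers $k_i\in(0,\infty)$ are determined by $R$. They differ because $G'(x_1)>G'(x_2)$. So the two equations determine $p$, a contradiction.

*Part (iii).* I first show that $G_{j-1}>G_j$ on $(0,m)$ for every $j$. This is clear for $j=N$. Suppose $j<N$ and $G_j>G_{j+1}$ on $(0,m)$. Let $W_i$ be the function $W$ built from $G_i$ with the common phase length.

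No solution of $(\mathrm P_p)$ for $G_j$ takes only the values $0$ and $m$. In case (a), no face of $G_j$ contains both. In case (b), the index must cross $(\underline p,\overline p)$ between them.

Now evaluate under $G_j$ a solution for $G_{j+1}$. If it takes interior values with positive probability, its value strictly rises. If not, its value is unchanged but it is no longer optimal. In either case,
$$\max_r\{W_j(r)-pr\}>\max_r\{W_{j+1}(r)-pr\}\qquad\text{for every }p.$$
A line supporting $G_{j-1}$ at $r\in(0,m)$ therefore lies strictly above $W_{j+1}$, and weakly above both stops. The point $(r,G_j(r))$ is a convex combination of the stops and a point on the graph of $W_{j+1}$, with positive weight on the latter. Hence $G_{j-1}(r)>G_j(r)$.

Finally, allow suspension. If the agent shirks in phase $j$, then $r_{j-1}=E_0r_j$. Given $g_j\le G_j(r_j)$, Jensen's inequality yields $g_{j-1}\le G_j(r_{j-1})$. So the bounds $g_j\le G_j(r_j)$ still hold by backward induction, and shirking at an interior rent makes them strict. An optimal contract therefore never suspends. ∎

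## C. Proofs for Section 5

**Proof of Proposition 3.** Let $I$ be expected idle time and $\gamma=(1-c)/c$. The principal's payoff is $(1-c)T-c\mathcal L$, where $\mathcal L=r_0+\gamma I$. We must show $\mathcal L>\rho(T)$. All limits below are as $m\to\infty$, uniformly over calendars and contracts. By (A.4),
$$\rho(T)=\exp\bigl(-(1+o(1))\sqrt{2T\log m}\bigr). \tag{C.1}$$

Let $J$ be a longest phase, let $h=h_J<T$, and let $A=\{a_J=0\}$. Write $P$ for the law under the contract's strategy and $Q$ for the law under constant shirking. The agent can shirk until $t_{J-1}$, and his rent there is at least $\rho(h)$ outside $A$. Hence
$$\mathcal L\ge\rho(h)(1-Q(A))+\gamma hP(A). \tag{C.2}$$
On the first $J-1$ scores, $dQ/dP=\prod_{j<J}\ell_j^{a_j}$, where $\ell_j=e^{h_j/2-Y_j}$. Its second moment under $P$ is at most $e^{T-h}$. With $v=e^{T-h}-1$, the Cauchy–Schwarz inequality gives
$$Q(A)\le P(A)+\sqrt{vP(A)},\qquad Q(A)\le\sqrt{e^TP(A)}. \tag{C.3}$$

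*Case 1: $h\ge T/2$.* On $[T/2,T]$ we have $z\to-\infty$ and $m\phi(z)\ge|z|m\Phi(z)\ge|z|T/2$. So for large $m$, (A.5) gives
$$\rho'\le-\frac{m\phi(x)}{4\sqrt T}\le-\frac{|x|\rho}{4\sqrt T}\le-\rho$$
throughout that interval. Thus $\rho(h)\ge\rho(T)(1+T-h)$.

Also $\rho(h)\to0$, so eventually $\rho(h)\le\gamma h/2$. Then (C.2) and (C.3) give
$$\mathcal L\ge\rho(h)+\frac{\gamma h}2P(A)-\rho(h)\sqrt{vP(A)}\ge\rho(h)\left(1-\frac{\rho(h)v}{2\gamma h}\right).$$
Since $v\le e^T(T-h)$, the last factor is at least $1-o(1)(T-h)$. Hence $\mathcal L>\rho(T)$ for large $m$.

*Case 2: $(\log m)^{-2}\le h<T/2$.* By (C.3), either $Q(A)\le1/2$ or $P(A)\ge e^{-T}/4$. By (C.2) and (A.4),
$$\mathcal L\ge\min\{\rho(h)/2,\ \gamma he^{-T}/4\}\ge\exp\bigl(-(1+o(1))\sqrt{T\log m}\bigr).$$
This exceeds (C.1) for large $m$.

*Case 3: $h<(\log m)^{-2}$.* Put $t=\min\{T/2,1/256\}$, and let $t_n$ be the first calendar date at or after $t$. For large $m$, $t_n\le2t$.

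Under $P$, the variables $\xi_j=a_j(1-\ell_j)\le1$ are martingale differences with conditional variance at most $e^{h_j}-1\le2h_j$. Let $\sigma$ be the first index at which their sum exceeds $1/4$, and put $Z=\sum_{j\le\sigma\wedge n}\xi_j$. Then $EZ=0$, and Kolmogorov's maximal inequality gives $P(\sigma\le n)\le32t_n\le1/4$.

The process $X_j=r_j-\sum_{i\le j}a_ih_i$ is a martingale. Obedience says that $E[X_j\xi_j\mid\text{past}]\ge a_jh_j$. Therefore
$$E[(X_n+t_n)Z]\ge E\sum_{j\le\sigma\wedge n}a_jh_j\ge\tfrac34t_n-I. \tag{C.4}$$

The variable $X_n+t_n$ lies in $[0,m+T]$ and has mean $r_0+t_n$. Always $Z\le5/4$, and $Z\le1/2$ unless some $\xi_j>1/4$. By the Gaussian tail bound, that event has probability at most
$$\sum_je^{-1/(32h_j)}\le T\max_j h_j^{-1}e^{-1/(32h_j)}=o(1/m).$$
So the left side of (C.4) is at most $(r_0+t_n)/2+o(1)$. It follows that $r_0/2+I\ge t/4-o(1)$. Hence $\mathcal L$ is bounded away from zero, while $\rho(T)\to0$. ∎

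## D. Proofs for Section 6

**Proof of Proposition 4.** With suspension, replace $\mathcal T_hG$ in (5) by the least concave function above both $G$ and $W$. This is again a frontier.

The upper bound in Appendix B still holds, by Jensen's inequality in the phases without work. So does the construction. An extreme point of the new frontier is either an extreme point of $G$, delivered by holding the rent fixed for a phase, or an extreme point of $W$, delivered as in Lemma 2.

By Lemma B.1, it therefore suffices to find $n$ phases of arbitrarily small total length whose frontier has at least $3^n$ faces. Call a quantity *negligible* if it is $O(\varepsilon^k)$ for every $k$ as $\varepsilon\downarrow0$.

*Claim.* For each $n\ge0$, there are $C\ge1$ and a family of $n$-phase calendars indexed by small $\varepsilon$, with total length tending to zero, whose frontiers have $3^n$ faces with the following properties:

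- Their lengths, and the gaps between their slopes, are at least $\varepsilon^C$.
- Their slopes tend to one.
- They cover all of $[0,m]$ except a set of negligible length.

For $n=0$, take $G(r)=r$ and $C=1$. Given the claim for $n$, prepend a phase of length $h=\varepsilon^{10C}$. Define the convex functions
$$U(p)=\max_r\{G(r)-pr\},\qquad\widehat U(p)=\max_r\{W(r)-pr\}.$$
The faces of the new frontier correspond to the kinks of $\max\{U,\widehat U\}$. The length of a face is the jump in the derivative at the kink.

Fix one of the $3^n$ faces, say $[u,v]$ with slope $s$, and put $\rho=\rho(h,v-u)$. Its difficult and easy standards have likelihood-ratio cutoffs $k_D=e^{z\sqrt h-h/2}$ and $k_E=1/k_D$. By (A.4), $\rho=h^{1/2+o(1)}$, and both cutoffs are at least $\sqrt h$ away from one.

Let $p=s+x$ with $|x|\le h^{1/3}$. Take $(k,r)=(k_D,u+\rho)$ if $x\ge0$, and $(k,r)=(k_E,v-h-\rho)$ if $x<0$. Put
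$$R=u+(v-u)\mathbf 1_{\{\ell<k\}},\qquad\lambda=\frac x{1-k}\in[0,h^{-1/6}],\qquad q=p+\lambda(\ell-1)=s+\lambda(\ell-k).$$
The schedule $R$ delivers rent $r$ and makes (2) bind. Its feasibility and weak duality give
$$0\le\widehat U(p)-[U(s)+sh-xr]\le E_1[U(q)-G(R)+qR].$$

When $|q-s|<\varepsilon^C$, no other listed slope lies between $q$ and $s$. Then $R$ is within a negligible distance of $S(q)$, and the integrand is negligible. Otherwise $|\ell-1|\ge h^{4/15}/2$, and the integrand is at most $m|q-s|$. Since $\log\ell\sim N(-h/2,h)$ under work and $4/15<1/2$, this event also contributes a negligible amount.

So, up to uniformly negligible errors, $U$ and $\widehat U$ are both affine on each side of $s$, and
$$\widehat U(s+x)-U(s+x)=\begin{cases}sh-x\rho,&0\le x\le h^{1/3},\\ sh-|x|(h+\rho),&-h^{1/3}\le x\le0.\end{cases}$$
The two functions therefore cross on each side of $s$, at distance $h^{1/2+o(1)}$. By convexity, difference quotients with step $h$ show that their subgradients at these crossings differ negligibly from the slopes of the affine approximations.

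Thus $\max\{U,\widehat U\}$ has kinks at the crossings, of sizes at least $\rho$ and $h+\rho$ up to negligible errors. At $s$ itself, $\widehat U>U$, and Lemma 1(a) gives a kink of size $v-u-h-2\rho$.

Each old face has produced three faces, with a negligible loss of total length. For small $\varepsilon$, all the new lengths and slope gaps exceed $h$. This proves the claim for $n+1$, with $10C$ in place of $C$. ∎

**Lemma D.1.** *There is $h^*\in(0,\bar h)$ such that $\rho(h)/h$ strictly decreases on $(0,h^*]$ and strictly increases on $[h^*,\bar h)$. Moreover, $\rho''>0$ on $[h^*,\bar h)$.*

*Proof.* Put $u=\sqrt h$, $x=z-u<0$, and $\bar\phi=[\Phi(z)-\Phi(x)]/u$, so that $m=u/\bar\phi$. Let $\psi=h\rho'-\rho$.

By (A.4), $\rho/h\to\infty$ as $h\downarrow0$, so $\psi$ is somewhere negative. As $h\uparrow\bar h$, we have $x+z\to0$. The bracket in (A.5) equals $1-\phi(z)/(2\bar\phi)$ and has a limit above $1/2$, while the prefactor diverges. So $\psi$ is somewhere positive.

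Since $\psi'=h\rho''$, it suffices to show that $\psi\ge0$ implies $\rho''>0$. Suppose $\psi\ge0$. Then $\rho'>0$, and hence $x'>0$.

Differentiate $\rho=m\Phi(x)$ and $\rho+h=m\Phi(z)$ twice, and use $z''-x''=-u'^2/u$. This gives
$$\frac{u\rho''}m\left(\frac1{\phi(x)}-\frac1{\phi(z)}\right)=u'^2+u\,(z\,z'^2-x\,x'^2). \tag{D.1}$$
If $z\ge0$, the right side is positive. Otherwise put $B=-z>0$ and write $z'/x'=1+su$, where $s>0$. The right side of (D.1) becomes
$$u^2x'^2\,[\,s^2+1-sB(2+su)\,].$$
It is therefore enough to prove $B(2+su)<2$.

Let $\Lambda(B)=\phi(B)/\Phi(-B)$ be the normal hazard rate, which satisfies $0<\Lambda'<1$. The inequality $\psi\ge0$ is equivalent to $(\rho'+1)/(\rho+h)\le\rho'/\rho$, that is, to $\Lambda(B)z'\le\Lambda(B+u)x'$. Hence
$$s<1/\Lambda(B). \tag{D.2}$$

Next, differentiating $m[\Phi(z)-\Phi(x)]=u^2$ gives
$$(2\bar\phi-\phi(z))\,su=\phi(z)-\phi(x)=\int_B^{B+u}t\,\phi(t)\,dt>Bu\bar\phi.$$
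With $\omega=\phi(B)/\bar\phi$, this reads
$$s(2-\omega)>B. \tag{D.3}$$
Since $\phi(B+t)\le\phi(B)e^{-Bt}$, we have $\omega\ge uB/(1-e^{-uB})\ge1+uB/2$. So (D.3) gives $B(2+su)<2s$. This settles the case $s\le1$.

If $s>1$, then (D.2) gives $\Lambda(B)<1<\Lambda(1/3)\approx1.02$, so $B<1/3$. Also $u\Lambda(B)<\omega<2$, where the first inequality uses $u\bar\phi<\Phi(-B)$ and the second uses (D.3). With (D.2), this gives $su<2/\Lambda(0)^2=\pi$. Thus $B(2+su)<(2+\pi)/3<2$. ∎

**Proof of Proposition 5.** At the review, a stop gives a rent–payment pair $(r,r)$. Work for a length $h$ gives $(r,r+h)$, with $\rho(h)\le r\le m-h-\rho(h)$. Let $G$ be the concave envelope of these pairs $(r,g)$, and set $\rho(0)=0$. Consider maximizing $g-qr$ over them.

- For $q>1$, the difficult standard is best at each length, and $h=0$ is the bad stop. The length maximizes $h-\theta\rho(h)$ with $\theta=q-1$.
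- For $0<q<1$, the easy standard is best, and $h=0$ is the good stop. The length maximizes $h-\theta\rho(h)$ with $\theta=(1-q)/q$.
- For $q=1$, the length is $H$. For $q\le0$, the good stop is the unique maximizer.

Let $h_0=\min\{h^*,H\}$ and $\theta_0=h_0/\rho(h_0)$. By Lemma D.1, $h_0$ uniquely maximizes $h/\rho(h)$ on $(0,H]$. So the best length is $0$ for $\theta>\theta_0$, and the lengths $0$ and $h_0$ tie at $\theta_0$.

For $0<\theta<\theta_0$, write the objective as $h(1-\theta\rho(h)/h)$. This shows that every $h<h_0$ is worse than $h_0$. If $H\le h^*$, the best length is therefore $H$. If $H>h^*$, the objective is strictly concave on $[h^*,H]$. Its maximizer is then unique, continuous, and nonincreasing in $\theta$, and it tends to $h^*$ as $\theta\uparrow\theta_0=1/\rho'(h^*)$.

Thus $G$ is a frontier with exactly three faces, whose slopes are $1+\theta_0$, $1$, and $1/(1+\theta_0)$. All its extreme points are feasible pairs.

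Apply Lemma 1 to the first phase at $p_0>1$. In case (b), the index falls continuously with the score. So $\theta$ falls while $q>1$ and rises while $0<q<1$, which gives the stated menu. In case (a), $p_0=1+\theta_0$. A threshold between the bad stop and the difficult standard of length $h_0$ is then optimal, and this menu also has the stated form. ∎
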